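\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sym}{\mathbb S}
\newcommand{\E}{\mathbf E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\poly}{poly}
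\newcommand{\lead}[1]{\medskip\noindent\emph{#1}}

\title{The Sample Complexity of Privately Learning a Gaussian\\ in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give polynomial-time differentially private algorithms that learn a $d$-dimensional Gaussian to total variation distance $\alpha+O(\eta\log(1/\eta))$ from $\eta$-corrupted samples. With failure probability $\beta$ and $L=\log(1/\alpha)$, they use
\[
O\left(\frac{d^2+\log(1/\beta)}{\alpha^2}+\frac{d^2\sqrt L+(d^{3/2}+\log(1/\beta))L}{\alpha\eps}\right)
\]
samples, plus the optimal cost of locating the parameters. No logarithms are hidden. This sharpens the main theorems of Hopkins, Kamath, Majid, and Narayanan, and makes the three improvements that they proposed.

Exponential-time estimators avoid the factors of $L$. We show that efficient pure-DP estimators cannot, assuming that two explicit hidden-direction testing problems are hard. We prove that both problems are hard for low-degree polynomials. The factor $\sqrt L$ is then necessary even at constant failure probability.
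\end{abstract}

\section{Introduction}

\emph{Learning a Gaussian} is the following task: given samples from $\cN(\mu,\Sigma)$ on $\R^d$, output a Gaussian within total variation distance $\alpha$ of it, with probability $1-\beta$. We want algorithms that run in polynomial time and meet two further requirements.

\lead{Robustness:} The estimate should stay accurate when an adversary replaces an $\eta$-fraction of the samples.

\lead{Privacy:} The distribution of the estimate should barely depend on any one sample.

\medskip
Hopkins, Kamath, Majid, and Narayanan \cite{HKMN23} met all of these requirements by converting Sum-of-Squares (SoS) robust estimators into private ones. Their algorithms have error $\alpha+\widetilde O(\eta)$ and use
\begin{equation}\label{eq:old}
\widetilde O\left(\frac{d^2+\log^2(1/\beta)}{\alpha^2}+\frac{d^2+\log(1/\beta)}{\alpha\eps}\right)
\end{equation}
samples, plus a term for locating the parameters. To our knowledge this is still the best polynomial-time bound. They proposed three improvements: an error of $\alpha+O(\eta\log(1/\eta))$; $\log(1/\beta)$ in place of $\log^2(1/\beta)$; and, for approximate privacy, $\min\{\log(1/\beta),\log(1/\delta)\}$ in place of $\log(1/\beta)$ in the second term.

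The result one would most like is stronger still: a polynomial-time algorithm with the information-theoretic sample complexity, up to a constant factor. We contribute:

\lead{Algorithms without hidden logarithms:} We make all three improvements. We also remove every factor hidden in \eqref{eq:old}, apart from explicit powers of $\log(1/\alpha)$ in the second term.

\lead{A matching conditional lower bound:} Under an average-case hardness hypothesis, efficient pure-DP algorithms need those powers of $\log(1/\alpha)$. So the stronger result is false if the hypothesis holds.

\subsection{Results}

\begin{definition}[Differential privacy]
Two datasets are \emph{neighbors} if they differ in one entry. An algorithm $\mathcal A$ is $(\eps,\delta)$-DP if $\Pr[\mathcal A(X)\in U]\le e^\eps\Pr[\mathcal A(X')\in U]+\delta$ for all neighbors $X,X'$ and all events $U$. The case $\delta=0$ is called \emph{pure} DP, or $\eps$-DP.
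\end{definition}

\begin{definition}[Strong contamination]
An \emph{$\eta$-corrupted sample} is obtained from $n$ i.i.d.\ points by an adversary who inspects them and replaces at most $\eta n$ of them.
\end{definition}

Throughout, $\alpha,\beta,\delta\in(0,1/2)$, $\eps\in(0,1]$, $K,R\ge2$, and $L=\log(1/\alpha)$. The corruption rate $\eta$ is below a small absolute constant, and the algorithms do not need to know it. Polynomial time means time polynomial in the input length, $\log K$, and $\log R$.

\subsubsection{Learning Gaussians in TV Distance}

\begin{theorem}[Pure DP, Section~\ref{sec:main}]\label{thm:pure}
There is a polynomial-time $\eps$-DP algorithm with the following guarantee. Let $\|\mu\|\le R$ and $K^{-1}I\preceq\Sigma\preceq KI$. Given $n$ $\eta$-corrupted samples from $\cN(\mu,\Sigma)$, with probability $1-\beta$ it outputs a Gaussian at total variation distance at most $\alpha+O(\eta\log(1/\eta))$ from $\cN(\mu,\Sigma)$, provided that
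\[
n\ge C\left(\frac{d^2+\log(1/\beta)}{\alpha^2}+\frac{d^2\sqrt L+(d^{3/2}+\log(1/\beta))L}{\alpha\eps}+\frac{d^2\log(dK)+d\log R}{\eps}\right).
\]
Here $C$ is an absolute constant.
\end{theorem}

\begin{theorem}[Approximate DP, Section~\ref{sec:main}]\label{thm:approx}
There is a polynomial-time $(\eps,\delta)$-DP algorithm with the same guarantee, provided that
\[
n\ge C\left(\frac{d^2+\log(1/\beta)}{\alpha^2}+\frac{d^2\sqrt L+(d^{3/2}+\min\{\log\frac1\beta,\log\frac1\delta\})L}{\alpha\eps}+\frac{\log(1/\delta)}{\eps}\right).
\]
The bounds $K$ and $R$ affect only its running time.
\end{theorem}

The term $d^{3/2}L$ is dominated by $d^2\sqrt L$ unless $\alpha<e^{-d}$. The first term in each theorem is needed even without privacy. The last terms are needed by packing arguments (see \cite{BKSW19} and Remark~\ref{rem:packing}) and, for unbounded parameters, by \cite{KV18}. Hence for $\eps\ge\alpha L$, when the first term dominates the second, both theorems are unconditionally optimal up to constants. For smaller $\eps$, $\Omega(d^2/(\alpha\eps))$ samples are necessary under pure DP \cite{KLSU19} and for $\delta=O(1/(n\log n))$ \cite{PH24}. This leaves the factors of $L$.

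\subsubsection{A Lower Bound for Efficient Algorithms}

\begin{theorem}[Section~\ref{sec:lower}]\label{thm:lower}
Assume Hypothesis~\ref{hyp}. There is an absolute constant $c>0$ for which the following holds. Let $\alpha,\beta,\eps,\delta,n$ be efficiently computable functions of $d$ with
\[
\alpha\le c,\qquad \alpha\eps\ge d^{-1/2},\qquad e^{-d^2}\le\beta\le1/20,\qquad 0\le\delta\le e^{-d^2}.
\]
Suppose a polynomial-time $(\eps,\delta)$-DP algorithm learns every $\cN(0,\Sigma)$ with $\|\Sigma-I\|_F\le1/2$ to total variation distance $\alpha$, with probability $1-\beta$, from $n$ uncorrupted samples. Then for all large even $d$,
\[
n\ge c\cdot\frac{d^2\sqrt L+L\log(1/\beta)}{\alpha\eps}.
\]
\end{theorem}

In this range of parameters, Theorem~\ref{thm:lower} matches the second term of Theorem~\ref{thm:pure}. Table~\ref{tab} summarizes the bounds. Two limitations remain. The lower bound is conditional. It also does not cover $\log(1/\delta)\ll d^2$, and we do not know whether the factor $\sqrt L$ is necessary there.

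\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|}
\hline
Source & Samples & Error & Poly-time?\\ \hline\hline
\cite{HKMN23} & $\widetilde O\big(\frac{d^2+b^2}{\alpha^2}+\frac{d^2+b}{\alpha\eps}\big)$ & $\alpha+\widetilde O(\eta)$ & Yes\\ \hline
Theorem~\ref{thm:pure} & $O\big(\frac{d^2+b}{\alpha^2}+\frac{d^2\sqrt L+bL}{\alpha\eps}\big)$ & $\alpha+O(\eta\log\frac1\eta)$ & Yes\\ \hline
Theorem~\ref{thm:lower} (conditional) & $\Omega\big(\frac{d^2\sqrt L+bL}{\alpha\eps}\big)$ & $\alpha$, at $\eta=0$ & Yes\\ \hline
Remark~\ref{rem:ineff} & $O\big(\frac{d^2+b}{\alpha^2}+\frac{d^2+b}{\alpha\eps}\big)$ & $\alpha$, at $\eta=0$ & No\\ \hline
\end{tabular}
\caption{Pure-DP learning of Gaussians, with $b=\log(1/\beta)$ and $\alpha\ge e^{-d}$. The cost of locating the parameters is omitted.}\label{tab}
\end{table}

\subsection{Related Work}

\noindent\emph{Private and robust estimators:} Exponential-time private estimators for Gaussians appear in \cite{BKSW19,AAK21,AUZ23}, and efficient robust ones in \cite{KMV22,AKTVZ23,HKMN23}. Later work applies the framework of \cite{HKMN23} to regression \cite{ABMT25}, Bayesian estimation \cite{CDMM26}, and batched discrete data \cite{KMMMU26}. We use the same framework. In particular, quasi-convex scores, sampling through level sets, and numerical slack that grows with the score all come from \cite{HKMN23}.

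\lead{Robust estimation via SoS:} Kothari, Manohar, and Zhang \cite{KMZ22} obtained error $\widetilde O(\eta)$ by applying resilience outside the proof system. Lemma~\ref{lem:fine} follows their idea. Lemma~\ref{lem:two} uses the difference of two covariances as a test matrix, as in \cite{BK20}, and compares two solutions on arbitrary data, as in \cite{KMV22,HKMN23}. Lemma~\ref{lem:res} uses minimax duality and Gaussian rounding, as in \cite{DL22,DKP20}.

\lead{Computational lower bounds:} Diakonikolas, Kane, and Stewart \cite{DKS17} introduced the moment-matching construction that we use. They gave statistical query evidence that error $\eta\log(1/\eta)$ is optimal for efficient algorithms. Georgiev and Hopkins \cite{GH22} transferred such barriers to private algorithms with very small failure probability, and obtained a conditional $\sqrt L$ gap for mean estimation; see also \cite{KMMMU26}. Our $L\log(1/\beta)$ term is an application of their argument. That argument gives no gap for constant $\beta$, a limitation that \cite{CDMM26} raise for their own problem. Our $d^2\sqrt L$ term does hold for constant $\beta$.

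\section{Techniques}

\noindent\emph{One relaxation for all parameters.} We lift the samples to $\R^{d+1}$, so that $\mu$ and $\Sigma$ form a single second-moment matrix. A candidate matrix has low score if, after deleting few points, no quadratic form has a larger second moment on the data than the candidate predicts. We relax this condition to an affine-invariant semidefinite program. On \emph{every} dataset, its low-score solutions are close to one another in relative Frobenius norm. So preconditioning costs no logarithmic factors.

\lead{Mean width in place of diameter.} Deleting a $\tau$-fraction of the data can move a solution by $\tau\log(1/\tau)$. Bounding each level set by a ball of this radius leads to $d^2L/(\alpha\eps)$ samples. However, such large moves occur only in directions of large operator norm. In a typical direction the move is $\tau\sqrt{\log(1/\tau)}$, and Urysohn's inequality bounds volume by the typical width. With $d^2\sqrt L/(\alpha\eps)$ samples, the mechanism then selects a level $\tau=O(\alpha/L)$. At that level even the worst direction has error $O(\alpha)$.

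\lead{A computational packing argument.} The usual packing bound \cite{HT10} uses $e^{\Omega(d^2)}$ Gaussians at distance $\Theta(\alpha)$. A sample from one becomes a sample from another after changing $O(\alpha n)$ points. Against an efficient algorithm, the changed sample only has to \emph{look} like a sample from the second Gaussian. We achieve this by changing $O(\alpha n/\sqrt L)$ points. A random shift of the parameter keeps the algorithm from knowing which Gaussian it started from.

\section{Preliminaries}

The letters $C,c$ denote positive absolute constants that may change between lines, and $\E_i$ is the average over $i\in[n]$. Let $k=d+1$. Let $\Sym$ be the space of symmetric $k\times k$ matrices with the Frobenius inner product, and let $D=\dim\Sym$. Its Frobenius and operator norm unit balls are $B_F$ and $B_\op$. A \emph{unit} matrix has Frobenius norm $1$. For $M\succ0$, put $\|A\|_M=\|M^{-1/2}AM^{-1/2}\|_F$. To work \emph{in coordinates where $M=I$} is to apply $A\mapsto M^{-1/2}AM^{-1/2}$ to all data and parameters.

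We use the following standard results.

\begin{fact}[\cite{DMR18}]\label{fact:tv}
$\dtv(\cN(\mu,\Sigma),\cN(\mu',\Sigma'))\le C(\|\Sigma^{-1/2}(\mu'-\mu)\|+\|\Sigma'-\Sigma\|_\Sigma)$. Conversely, this distance is at least $c\min\{1,\|\Sigma'-\Sigma\|_\Sigma\}$.
\end{fact}

\begin{fact}[Urysohn's inequality]\label{fact:ury}
Let $P$ be a uniformly random unit matrix. Every convex body $\cK\subset\Sym$ satisfies $(\vol\cK/\vol B_F)^{1/D}\le\E\max_{A\in\cK}\ip{A,P}$.
\end{fact}

For this $P$, the usual bound on the norm of a Gaussian matrix gives $\E\|P\|_\op\le C/\sqrt k$. By Markov's inequality, half of $B_F$ lies in $(2C/\sqrt k)B_\op$. Therefore
\begin{equation}\label{eq:opvol}
\vol(k^{-1/2}B_\op)\ge c^D\vol B_F.
\end{equation}

\begin{fact}[{\cite{DFK91}; see \cite[Appendix A]{HKMN23}}]\label{fact:sample}
Let $\cK\subset\R^D$ be a convex body with a weak membership oracle and known inner and outer balls, of radii $r_1$ and $r_2$. In time $\poly(D,\log(r_2/r_1),1/\eps,\log(1/\zeta))$ one can do the following, each with probability $1-\zeta$: estimate $\vol\cK$ within a factor $e^{\pm\eps}$; and generate a point within distance $\zeta$ of a suitably coupled uniform point of $\cK$.
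\end{fact}

\begin{fact}[Relative approximations \cite{LLS01,HS11}]\label{fact:vc}
Let a set system have VC dimension $V$, and let $\rho\in(0,1)$ and $p\le1/2$. If $n\ge C(V\log(1/p)+\log(1/\beta))/(\rho^2p)$, then with probability $1-\beta$ the empirical measure $\Pr_n$ of $n$ i.i.d.\ points satisfies $|\Pr_n(H)-\Pr(H)|\le\rho\max\{\Pr(H),p\}$ for every set $H$ in the system.
\end{fact}

\lead{Lifting the samples.} Let $g$ equal $0$ with probability $2/3$, and each of $\pm\sqrt3$ with probability $1/6$. Then $\E g^2=1$ and $\E g^4=3$. Given three samples $x,x',x''$ and an independent $g$, set
\[
y=\Big(0,\ \frac{x-x'}{\sqrt2}\Big)\ \text{ if }g=0,\qquad y=\Big(g,\ g\cdot\frac{x+x'+x''}{3}\Big)\ \text{ otherwise}.
\]
For uncorrupted samples,
\begin{equation}\label{eq:lift}
y=Ju,\qquad J=\begin{pmatrix}1&0\\ \mu&\Sigma^{1/2}\end{pmatrix},\qquad u=(g,u'),
\end{equation}
where $u'\sim\cN(0,I_d)$ is independent of $g$. Translating all samples changes $J$ but not $u$. Lifting disjoint triples maps neighbors to neighbors and at most triples the corruption rate. In Sections~\ref{sec:score}--\ref{sec:main}, $n$ is the number of triples, $\eta$ is the fraction of them that are corrupted, and the data are the matrices $z_i=y_iy_i^\top$.

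\begin{lemma}\label{lem:unlift}
Let $M=JJ^\top$ and $\widehat M=\left(\begin{smallmatrix}a&b^\top\\ b&Q\end{smallmatrix}\right)$, with $\|\widehat M-M\|_M\le r\le1/2$. Then $\cN(b/a,\ Q-bb^\top/a)$ is within total variation distance $O(r)$ of $\cN(\mu,\Sigma)$.
\end{lemma}
\begin{proof}
Let $a,b',Q'$ be the blocks of $J^{-1}\widehat MJ^{-\top}$. This matrix is within Frobenius distance $r$ of $I$. Multiplying out gives $b/a=\mu+\Sigma^{1/2}b'/a$ and $Q-bb^\top/a=\Sigma^{1/2}(Q'-b'b'^\top/a)\Sigma^{1/2}$. Apply Fact~\ref{fact:tv}.
\end{proof}

\section{A Private Sampler for Nested Convex Bodies}

This section gives a version of the exponential mechanism of \cite[Section 4]{HKMN23}, stated in terms of level sets.

\begin{definition}[Nested family]
Fix a public integer $t_*\le n$ and a public convex body $\Theta$. A \emph{nested family} assigns to each dataset $z$ an integer $0\le t_0(z)\le t_*+1$ and convex bodies $\cK_{t_0}(z)\subseteq\cK_{t_0+1}(z)\subseteq\cdots$, with $\cK_t(z)=\Theta$ for $t>t_*$. For neighbors $z,z'$ we require
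\[
t_0(z')\le t_0(z)+2,\qquad \cK_t(z)\subseteq\cK_{t+2}(z')\quad\text{for all }t\ge t_0(z).
\]
The family is \emph{efficient} if $t_0$, inner and outer balls, and weak membership oracles for the bodies can be computed in polynomial time. We write $V_t=\vol\cK_t/\vol\cK_{t_0}$.
\end{definition}

Outputs are rounded to a public grid of exponentially small mesh. We ignore this rounding in statements about accuracy.

\begin{theorem}\label{thm:sampler}
For an efficient nested family, there are polynomial-time algorithms as follows.
\begin{enumerate}
\item[(a)] An $O(\eps)$-DP algorithm. Suppose $t_1\ge t_0$ and $V_t\le e^{\eps t/2}$ for all $t>t_1$. Then it outputs a point of $\cK_{t_1}$ except with probability $p+O(e^{-n})$, where $p=20e^{\eps(t_0-t_1/2)}$.
\item[(b)] An $(O(\eps),O(\delta))$-DP algorithm. Under the assumptions of (a), if $p\le\delta$, it outputs a point of $\cK_{t_1}$ except with probability $O(e^{-n})$.
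\item[(c)] Suppose $\eps t_*\ge C\log(1/\delta)$, and $V_{t_*}\le e^{\eps t_*/4}$ on every dataset with $t_0\le t_*/2$. Then there is an $(O(\eps),O(\delta))$-DP algorithm that, whenever $t_0\le t_*/5$, outputs a point of $\cK_{t_*}$ except with probability $O(e^{-n})$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The ideal mechanism picks $t\ge t_0$ with probability proportional to $e^{-\eps t}V_t$, and outputs a uniform point of $\cK_t$. Its density is proportional to $h_z=\sum_{t\ge t_0}e^{-\eps t}\mathbf 1_{\cK_t(z)}$. Neighbors satisfy $h_z\le e^{2\eps}h_{z'}$, so the mechanism is $4\eps$-DP. Since every $V_t\ge1$,
\[
\Pr[t>t_1]\le\frac{\sum_{t\ge t_1}e^{-\eps t/2}}{\sum_{t\ge t_0}e^{-\eps t}}\le2e^{\eps(t_0-t_1/2)}.
\]

To implement it, merge the levels above $t_*$ and use Fact~\ref{fact:sample}. Accurate volume estimates change each level's probability by a factor $e^{\pm2\eps}$, so the tail above is at most $p$. Let the grid have $N=2^{\poly}$ points, and let $\pi_z$ be the law of the rounded ideal output. A uniform point of $\cK_t$ is within distance $\zeta'$ of the boundary of a grid cell with probability at most $2^{\poly}\zeta'$. So in polynomial time we can make the implemented law $\tilde\pi_z$ satisfy
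\[
e^{-2\eps}\pi_z-\zeta\le\tilde\pi_z\le e^{2\eps}\pi_z+\zeta\quad\text{pointwise},\qquad \zeta=\frac{\eps e^{-n}}{4N}.
\]
Finally, with probability $e^{-n}$, output a uniform grid point instead. This adds $4\zeta/\eps$ to each point mass. That absorbs the additive errors and gives $8\eps$-DP.

(b) After estimating the volumes, discard as many of the highest levels as possible, subject to their total probability being at most $\delta$. On every dataset, this moves the output law of (a) by at most $\delta$ in total variation. If $p\le\delta$ and the estimates are accurate, then all levels with $\cK_t\ne\cK_{t_1}$ and $t>t_1$ are discarded.

(c) Add Laplace noise of scale $2/\eps$, conditioned to lie in $[-t_*/10,t_*/10]$, to $t_0$. Reject if the result exceeds $t_*/3$. This test is $(\eps,\delta)$-DP, and it always passes when $t_0\le t_*/5$. If it passes, run the mechanism of (a) on the levels $t\le t_*$ only.

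If one of two neighbors has $t_0>t_*/2$, then both are always rejected. Otherwise, for each of them, the top two levels have ideal probability at most $2e^{-\eps(t_*-1-t_0)}V_{t_*}\le\delta$. After removing these two levels from $h_z$, we again have $h_z\le e^{2\eps}h_{z'}$. So the two output laws are $(O(\eps),O(\delta))$-indistinguishable. The implementation errors are at most $e^{-n}\le\delta$. Composition finishes the proof.
\end{proof}

\section{The Score Function and its Properties}\label{sec:score}

In Sections~\ref{sec:score}--\ref{sec:main} we assume that $\alpha$ and $\eta$ are below suitable absolute constants, and that $n\ge C(D+\log(1/\beta))/\alpha^2$. We fix
\[
\tau_0=10\alpha^{9/8},\qquad \tau_*=10^{-6},\qquad t_*=\lfloor\tau_*n/2\rfloor,\qquad \psi_P(\tau)=\log(1/\tau)+\|P\|_\op^2\log^2(1/\tau).
\]

\subsection{Resilience of Moments}

\begin{definition}[Resilience]
A dataset $z\in\Sym^n$ is \emph{resilient about} $M_0\succ0$ if there is $w\in[0,1]^n$ with $\E_i(1-w_i)\le\tau_0$ for which the following holds. In coordinates where $M_0=I$, for every unit $P$, the numbers $s_i=\ip{z_i-I,P}$ satisfy:
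\begin{enumerate}
\item[(R1)] $\E_iw_is_i=0$ and $\E_iw_is_i^2\le2+C_1\alpha$;
\item[(R2)] $\E_iv_is_i^2\ge2-C_1\alpha-C_1\tau\psi_P(\tau)$ whenever $v\in[0,1]^n$ and $\E_i(1-v_i)\le\tau\le1/2$.
\end{enumerate}
\end{definition}

If $z$ is resilient about $M_0$ and $A$ is invertible, then $(Az_iA^\top)_i$ is resilient about $AM_0A^\top$. We prove the next lemma in Appendix~\ref{app:res}.

\begin{lemma}\label{lem:res}
For a suitable absolute constant $C_1$, the following holds. Let $u_1,\dots,u_n$ be i.i.d.\ copies of the vector $u$ in \eqref{eq:lift}. With probability $1-\beta$, the dataset $(u_iu_i^\top)_i$ is resilient about some $M_0$ with $\|M_0-I\|_F\le C\alpha$.
\end{lemma}

\subsection{Certificates}

Fix a public set $\Omega$, which is either $\{M:\Lambda^{-1}I\preceq M\preceq\Lambda I\}$ for some $\Lambda\ge2$, or $I+\frac12B_F$. In the second case put $\Lambda=2$. Let $\gamma=C_1\alpha\le1$, and let $\lambda=(nk\Lambda)^{-C_0}$ for a large constant $C_0$. The parameter $\lambda$ is needed only for computability. Let $S$ be a symmetric matrix of indeterminates. We write $|p|$ for the Euclidean norm of the coefficients of a polynomial $p$.

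\begin{definition}[Certificate]
For an integer $t\ge1$, a \emph{level-$t$ certificate} for $z$ consists of linear functionals $\cL,\cL_1,\dots,\cL_n$ on polynomials in $S$ of degree at most $4$, with $\cL1=1$. For every polynomial $p(S)$ of degree at most $2$ and every affine map $P:\Sym\to\Sym$, with $P$ standing for $P(S)$, we require:
\begin{enumerate}
\item[(C1)] $0\le\cL_ip^2\le\cL p^2$ for all $i$;
\item[(C2)] $\E_i\cL_ip^2\ge(1-t/n)\,\cL p^2-\lambda t|p|^2$;
\item[(C3)] $\E_i\cL_i\big(p+\ip{z_i-S,P}\big)^2\le\cL\big[p^2+(2+\gamma)\tr(PSPS)\big]+\lambda t(|p|^2+|P|^2)$;
\item[(C4)] $\cL S\in\Omega$ and $\cL\|S\|_F^4\le(10k\Lambda)^4$.
\end{enumerate}
Let $\cC_t(z)$ be the set of matrices $\cL S$ over all level-$t$ certificates. The \emph{score} of a matrix is the least $t$ for which it lies in $\cC_t(z)$.
\end{definition}

One can think of $\cL$ as a pseudoexpectation over candidate matrices, and of $\cL_i$ as its restriction to the event that point $i$ is kept.

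\begin{lemma}[Existence]\label{lem:exist}
If $z$ is resilient about $M_0\in\Omega$, then $M_0\in\cC_t(z)$ for all $t\ge\tau_0n$.
\end{lemma}
\begin{proof}
Let $\cL$ be evaluation at $M_0$, and let $\cL_i=w_i\cL$. Conditions (C1), (C2), and (C4) are immediate. Condition (C3) follows from (R1), which makes the cross term vanish.
\end{proof}

\subsection{Sensitivity, Quasi-Convexity, and Computability}

\begin{lemma}\label{lem:sens}
The sets $\cC_t(z)$ are compact, convex, and increasing in $t$. For neighbors, $\cC_t(z)\subseteq\cC_{t+1}(z')$.
\end{lemma}
\begin{proof}
The constraints are closed and convex, and they weaken as $t$ grows. By (C1), (C4), and Cauchy--Schwarz, all moments of $\cL$ and $\cL_i$ are at most $(k\Lambda)^{O(1)}$ in absolute value. If $z$ and $z'$ differ in entry $j$, replace $\cL_j$ by $0$. By (C1), the left side of (C2) drops by at most $\cL p^2/n$. The left side of (C3) does not increase, and it no longer involves $z_j$.
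\end{proof}

\begin{lemma}\label{lem:family}
Let $\rho=1/(100\sqrt k)$. Each of the following definitions, for $t_0\le t\le t_*$, gives an efficient nested family:
\begin{enumerate}
\item[(i)] $\cK_t=\{M':(1-\rho)M\preceq M'\preceq(1+\rho)M\text{ for some }M\in\cC_t\}$, with $\Theta=2\Lambda B_\op$;
\item[(ii)] $\cK_t=\cC_t+\alpha B_F$, with $\Omega=I+\frac12B_F$ and $\Theta=I+B_F$.
\end{enumerate}
Moreover $t_0\le t^\circ+2$, where $t^\circ$ is the least level that has a certificate.
\end{lemma}
\begin{proof}
The level-$t$ certificates form a bounded set given by linear matrix inequalities of polynomial size. Let $\cG$ be expectation under $S=I+G$, where $G$ is a standard Gaussian in $\Sym$. Given a level-$t$ certificate, replace
\[
\cL\ \text{ by }\ (1-2\sigma)\cL+2\sigma\cG,\qquad \cL_i\ \text{ by }\ (1-2\sigma)\cL_i+\sigma\cG.
\]
Then (C1) and (C4) hold with margin $\sigma k^{-O(1)}$. For small enough $\sigma=2^{-\poly}$, conditions (C2) and (C3) hold at level $t+1$ with margin $\lambda/2$. So from a level-$t$ certificate we can compute a ball of level-$(t+1)$ certificates, of radius $r=2^{-\poly}$.

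Run the ellipsoid method at levels $1,\dots,t_*$. At each level it either finds a certificate or shows that there is no ball of radius $r$. Let $t'$ be the first level at which it finds one, or $\infty$ if there is none. Set $t_0=\min\{t'+1,t_*+1\}$. Then $t_0$ equals $\min\{t^\circ+1,t_*+1\}$ or $\min\{t^\circ+2,t_*+1\}$. Lemma~\ref{lem:sens} now gives the nesting conditions.

For $t_0\le t\le t_*$, the body $\cK_t$ is a projection of the convex set of pairs (certificate, $M'$). That set has a separation oracle and known inner and outer balls. So we can weakly optimize over $\cK_t$, and hence weakly decide membership in it \cite{GLS88}.
\end{proof}

\subsection{Accuracy}

We prove the next two lemmas in Appendix~\ref{app:sos}. The first makes no assumption on the data.

\begin{lemma}[Worst-case accuracy]\label{lem:two}
Let $\cL$ and $\cL'$ belong to two level-$t$ certificates for the same dataset, with $\tau=t/n\le\tau_*$. Let $M'=\cL'S$. Then
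\[
\|\cL S-M'\|_{M'}^2\le\cL\|S-M'\|_{M'}^2\le200\tau.
\]
\end{lemma}

\begin{lemma}[Directional accuracy]\label{lem:fine}
Let $z$ be resilient about $M_0\in\Omega$. Let $M\in\cC_t(z)$, where $\tau=t/n\in[\tau_0,\tau_*]$, and put $\ell=\log(1/\tau)$. In coordinates where $M_0=I$, every $P\in\Sym$ satisfies
\[
|\ip{M-I,P}|\le C\big(\sqrt{\alpha\tau}+\tau\sqrt\ell\big)\|P\|_F+C\tau\ell\,\|P\|_\op.
\]
In particular, $\|M-I\|_F\le C(\sqrt{\alpha\tau}+\tau\ell)$.
\end{lemma}

\section{Preconditioning}

\begin{theorem}\label{thm:pre}
Let $z$ be resilient about $M_0$, where $\Lambda^{-1}I\preceq M_0\preceq\Lambda I$. Let the input $z'$ differ from $z$ in at most $\eta n$ entries. With probability $1-O(\beta)$, one can find $M_1$ with $\|M_1-M_0\|_{M_0}\le0.03$ in polynomial time:
\begin{itemize}
\item under $O(\eps)$-DP, if $\eps n\ge C(D\log(k\Lambda)+\log(1/\beta))$;
\item under $(O(\eps),O(\delta))$-DP, if $\eps n\ge C(D+\log(1/\delta))$.
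\end{itemize}
\end{theorem}

\begin{proof}
Use family (i) of Lemma~\ref{lem:family}, with $\Omega=\{M:\Lambda^{-1}I\preceq M\preceq\Lambda I\}$. Consider any dataset and any $M'\in\cC_{t_*}$. Work in coordinates where $M'=I$. By Lemma~\ref{lem:two}, $\cC_{t_*}\subseteq I+0.015B_F$. Since $\rho\sqrt k=0.01$, we get
\begin{equation}\label{eq:small}
\cK_{t_*}\subseteq I+0.03B_F.
\end{equation}

On the input $z'$, Lemmas~\ref{lem:exist} and~\ref{lem:sens} give $t_0\le(\tau_0+\eta)n+3\le t_*/5$ and $M_0\in\cC_{t_*}$. By \eqref{eq:small} with $M'=M_0$, it suffices to output a point of $\cK_{t_*}$.

For pure DP, note that $\cK_{t_0}$ contains a translate of $(\rho/\Lambda)B_\op$. So $V_t\le(2\Lambda^2/\rho)^D\le e^{\eps t_*/2}$ for all $t$. Apply Theorem~\ref{thm:sampler}(a) with $t_1=t_*$.

For approximate DP, take any dataset with $t_0\le t_*/2$ and any $M'\in\cC_{t_0}$. In coordinates where $M'=I$, we have $\cK_{t_0}\supseteq I+\rho B_\op$. By \eqref{eq:opvol} and \eqref{eq:small}, $V_{t_*}\le C^D\le e^{\eps t_*/4}$. Apply Theorem~\ref{thm:sampler}(c).
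\end{proof}

\section{Learning a Gaussian in Total Variation Distance}\label{sec:main}

\begin{theorem}\label{thm:refine}
Let $z$ be resilient about $M_0$, where $\|M_0-I\|_F\le1/2$. Let the input $z'$ differ from $z$ in at most $\eta n$ entries. Suppose
\[
\eps n\ge\frac C\alpha\left(D\sqrt L+\frac{DL}{\sqrt k}+bL\right).
\]
With probability $1-O(\beta)$, one can find $\widehat M$ with $\|\widehat M-M_0\|_{M_0}\le C(\alpha+\eta\log(1/\eta))$ in polynomial time. This holds under $O(\eps)$-DP if $b=\log(1/\beta)$, and under $(O(\eps),O(\delta))$-DP if $b=\log(1/\delta)$.
\end{theorem}

\begin{proof}
Use family (ii) of Lemma~\ref{lem:family}. Put $\tau_1=\alpha/L+\eta$ and $t_1=\lceil4\tau_1n\rceil\le t_*$. For small $\alpha$ we have $\tau_0+3/n\le\alpha/L$. So Lemmas~\ref{lem:exist} and~\ref{lem:sens} give $t_0\le\tau_1n$. The body $\cK_{t_0}$ contains a translate of $\alpha B_F$.

Let $t_1\le t\le t_*$ and $\tau=t/n$. Then $\cC_t(z')\subseteq\cC_{2t}(z)$, and Lemma~\ref{lem:fine} applies to the latter set. Passing to coordinates where $M_0=I$ changes all norms by a factor of at most $2$. Since $\tau\ge\alpha/L$, we have $\sqrt{\alpha\tau}\le\tau\sqrt L$ and $\log(1/\tau)\le2L$. Hence, for every unit $P$,
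\[
\max_{A\in\cK_t}\ip{A-M_0,P}\le\alpha+C\tau\sqrt L+C\tau L\|P\|_\op.
\]
Average over $P$ and apply Fact~\ref{fact:ury}:
\[
V_t\le\left(1+\frac{C\tau}{\alpha}\Big(\sqrt L+\frac L{\sqrt k}\Big)\right)^D\le\exp\left(\frac{Ct}{\alpha n}\Big(D\sqrt L+\frac{DL}{\sqrt k}\Big)\right)\le e^{\eps t/2}.
\]
For $t>t_*$ we have $V_t\le\alpha^{-D}=e^{DL}\le e^{\eps t/2}$ as well.

Now apply Theorem~\ref{thm:sampler}(a) or (b), with $p\le20e^{-\eps\alpha n/L}\le e^{-b}$. With probability $1-O(\beta)$ the output lies in $\cK_{t_1}$. By Lemma~\ref{lem:fine}, its distance from $M_0$ is at most
\[
C\big(\alpha+\sqrt{\alpha\tau_1}+\tau_1\log(1/\tau_1)\big)\le C\big(\alpha+\eta\log(1/\eta)\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:pure} and~\ref{thm:approx}]
The algorithm has three steps.

\lead{Step 1 (pure DP only): locate the mean.} Clip the coordinates of the $N=3n$ original samples to $[-R,R]$. Let $x_{j,(a)}$ be the $a$-th smallest value of coordinate $j$, and let $h=\lceil N/2\rceil$. The boxes
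\[
\cK_t=\prod_{j=1}^d\big[x_{j,(h-t)}-1,\ x_{j,(h+t)}+1\big],\qquad 0\le t\le\lfloor N/10\rfloor,
\]
form an efficient nested family with $t_0=0$, $\Theta=[-R-1,R+1]^d$, and $V_t\le(R+1)^d$. Since $\eps N\ge C(d\log R+\log(1/\beta))$, Theorem~\ref{thm:sampler}(a) returns a point $\mu_0$ of the last box with probability $1-O(\beta)$.

By Hoeffding's inequality, with probability $1-de^{-cN}$, in every coordinate $j$ at least $90\%$ of the clean values are within $3\sqrt K$ of $\mu_j$. At least $80\%$ remain so after corruption and clipping. Thus $\|\mu_0-\mu\|\le4\sqrt{dK}$. Subtract $\mu_0$ from the original samples, and add it back to the final estimate.

\lead{Step 2: precondition.} Lift the samples. The eigenvalues of $M=JJ^\top$ lie in $[2/\Lambda,\Lambda/2]$. Here $\Lambda=(dK)^{O(1)}$ after Step 1, and $\Lambda=(KR)^{O(1)}$ without it. The vectors $u_i$ do not depend on $\mu_0$. So by Lemma~\ref{lem:res}, with probability $1-\beta$ the clean lifted data are resilient about some $M_0$ with $\|M_0-M\|_M\le C\alpha$. Theorem~\ref{thm:pre} gives $M_1$ with $\|M_0-M_1\|_{M_1}\le0.04$. If it rejects or returns a matrix that is not positive definite, output a fixed Gaussian.

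\lead{Step 3: refine.} Pass to coordinates where $M_1=I$. Resilience is preserved, even though $M_1$ depends on the data. Apply Theorem~\ref{thm:refine}; for approximate DP, use whichever version has the smaller $b$. In the original coordinates, the result satisfies $\|\widehat M-M\|_M\le C(\alpha+\eta\log(1/\eta))$. Apply Lemma~\ref{lem:unlift}.

\medskip
Each step is private for every value of the earlier outputs, so privacy follows by composition. We have $D=\Theta(d^2)$ and $D/\sqrt k=\Theta(d^{3/2})$. Dividing $\alpha,\beta,\eps,\delta$ by constants gives the stated bounds.
\end{proof}

\section{A Lower Bound for Efficient Algorithms}\label{sec:lower}

\subsection{The Hardness Hypothesis}

We adapt a construction of \cite{DKS17}. Let $\theta>0$ be small, and let $T=\sqrt{\log(1/\theta)}$. Let $\Gamma_1$ and $\Gamma_2$ be the densities of $\cN(\theta,1)$ and $\cN(0,1+\theta)$. For $j\in\{1,2\}$, define
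\[
A_j(s)=\Gamma_j(s)+T^{-1}q_j(s/T)\,\mathbf 1\{|s|\le T\}.
\]
Here $q_j$ is the unique polynomial of degree at most $6$ for which $A_j$ has the same moments of orders $0,\dots,6$ as $\cN(0,1)$.

\begin{lemma}\label{lem:A}
For $\theta$ below an absolute constant $\theta_0$, the function $A_j$ is a probability density, $\dtv(A_j,\Gamma_j)=O(\theta/T^j)$, and $\chi^2(A_j\,\|\,\cN(0,1))\le1$.
\end{lemma}
\begin{proof}
The moments of $\Gamma_j$ of order less than $j$ are already correct. The others, up to order $6$, are off by $O(\theta)$. So $\int_{-1}^1q_j(u)u^a\,du=O(\theta/T^j)$ for $0\le a\le6$. As the degree is fixed, $|q_j|=O(\theta/T^j)$ on $[-1,1]$. On $[-T,T]$, both $\Gamma_j$ and the standard normal density are at least $c\sqrt\theta$. Finally, $\chi^2(\Gamma_j\,\|\,\cN(0,1))=O(\theta^2)$. The three claims follow.
\end{proof}

Let $d=2m$. We consider two testing problems. In both, the null distribution is that of i.i.d.\ samples from $\cN(0,I_d)$. The alternatives are as follows.

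\lead{Problem 1.} Draw a Haar-random orthogonal $m\times m$ matrix $U$. Each sample is a pair $(y,x)\in\R^m\times\R^m$ with $y\sim\cN(0,I_m)$. Given $y$, the vector $x$ has law $A_1$ in the direction $Uy/\|y\|$, and is independently standard Gaussian in the orthogonal complement.

\lead{Problem 2.} Draw a uniform unit vector $v\in\R^d$. Each sample has law $A_2$ in the direction $v$, and is independently standard Gaussian in the orthogonal complement.

\begin{hypothesis}\label{hyp}
Let $\theta=\theta(d)\in[d^{-1/2},\theta_0]$. In neither problem can a randomized polynomial-time test, given $d^3$ samples, distinguish the null from the alternative with advantage $1/2$ for infinitely many $d$.
\end{hypothesis}

Problem 2 is an instance of non-Gaussian component analysis, for which statistical query and SoS lower bounds are known \cite{DKS17,DKPP24}. Problem 1 is a variant whose hidden parameter has $\Theta(d^2)$ degrees of freedom. The next proposition is evidence for the hypothesis, obtained by the low-degree method \cite{KWB19}. It is not a proof of the hypothesis; indeed, the general low-degree conjecture is false \cite{Mao26}.

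\begin{proposition}
In both problems, every polynomial $F$ of degree at most $r=d^{1/8}$ in $n\le d^3$ samples satisfies
\[
|\E_{\rm alt}F-\E_{\rm null}F|\le o(1)\sqrt{\operatorname{Var}_{\rm null}F}.
\]
In Problem 1, $F$ may even depend arbitrarily on the $y$'s.
\end{proposition}
\begin{proof}
Expand the ratio of $A_j$ to the standard normal density in orthonormal Hermite polynomials. Its coefficients satisfy $a_0=1$, $a_1=\dots=a_6=0$, and $\sum_{l\ge7}a_l^2\le1$. In Problem 1, condition on the $y$'s, which have the same law under both hypotheses.

Let $\rho_i$ be the inner product of the hidden directions of sample $i$ under two independent draws of $U$, or of $v$. The projection of the likelihood ratio onto degree at most $r$ has squared norm
\[
\sum_{l_1+\dots+l_n\le r}\E\prod_ia_{l_i}^2\rho_i^{l_i}.
\]
Each $\rho_i$ is distributed as a coordinate of a random unit vector in dimension at least $m$. So its $L^l$ norm is at most $\sqrt{r/m}$ for $2\le l\le r$. By H\"older's inequality, the sum is at most $(1+(r/m)^{7/2})^n=1+O(d^{-1/16})$. Cauchy--Schwarz finishes the proof.
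\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

Let $\mathcal A$ be the algorithm, and let $\widehat\Sigma$ be the covariance that it outputs. By Fact~\ref{fact:tv}, on the Gaussians in the theorem, $\|\widehat\Sigma-\Sigma\|_F\le C_2\alpha$ with probability $1-\beta$, for an absolute constant $C_2\ge1$. Set $\theta=4C_2\alpha$, so that $T^2=\Theta(L)$.

We use the following form of group privacy. Suppose $X'$ and $X$ are i.i.d.\ samples of size $n$ from two laws at total variation distance at most $\kappa$. Couple them entry by entry. By Markov's inequality, they differ in at most $h=10\kappa n$ entries with probability $0.9$. So for every event $E$,
\begin{equation}\label{eq:group}
\Pr[\mathcal A(X')\in E]\le0.1+e^{\eps h}\big(\Pr[\mathcal A(X)\in E]+h\delta\big).
\end{equation}
If the theorem fails for a given $d$, then $n$ falls in one of the two cases below. In both, $n\le d^3$. We construct a test with advantage greater than $1/2$ in each case.

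\lead{Case 1: $n\le2c\,d^2\sqrt L/(\alpha\eps)$.} For an $m\times m$ matrix $B$, let $\cN_B$ be the law of $(y,x+By)$ when $(y,x)\sim\cN(0,I_d)$. Its covariance is
\[
\begin{pmatrix}I&B^\top\\ B&I+BB^\top\end{pmatrix}.
\]
This is within Frobenius distance $1/2$ of $I$ when $\|B\|_F\le1/5$.

The test for Problem 1 draws $B_0$ with i.i.d.\ $\cN(0,\sigma^2)$ entries, where $\sigma=1/(10m)$. It maps each sample $(y,x)$ to $(y,x+B_0y)$ and runs $\mathcal A$. Let $\widehat B$ be the lower left block of $\widehat\Sigma$. The test answers ``null'' if $\|\widehat B-B_0\|_F\le\theta/4$. Under the null, it does so with probability at least $0.95-o(1)$, because $\|B_0\|_F\le1/5$ with probability $1-o(1)$.

Under the alternative, put $B=B_0+\theta U/\sqrt m$. Given $U$ and $B_0$, each transformed sample is within total variation distance
\[
\kappa=\dtv(A_1,\Gamma_1)+\theta\,\E\big|\|y\|/\sqrt m-1\big|=O(\theta/T+\theta/\sqrt m)=O(\alpha/\sqrt L)
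\]
of $\cN_B$. Now run $\mathcal A$ on a true sample $X\sim\cN_B^{\otimes n}$ instead. The answer is ``null'' on the event
\[
F=\big\{\|\widehat B(X)-B+\theta U/\sqrt m\|_F\le\theta/4\big\}.
\]

To bound $\Pr[F]$, first suppose that $B$ has i.i.d.\ $\cN(0,\sigma^2)$ entries and is independent of $U$. Then $U$ is independent of $\widehat B(X)-B$. Fix the latter. Any two matrices $U,U'$ for which $F$ holds satisfy $\|U-U'\|_F\le\sqrt m/2$, that is, $\tr(U'^\top U)\ge7m/8$. For fixed $U'$, this trace is $\sqrt m$-Lipschitz in $U$ and has mean zero on each component of the orthogonal group. Concentration of Haar measure \cite[Chapter 5]{Mec19} therefore gives $\Pr[F]\le e^{-c_1m^2}$, for an absolute constant $c_1>0$.

The true law of $(U,B)$ has a density with respect to this product law. The second moment of that density is $e^{\theta^2/\sigma^2}=e^{100\theta^2m^2}$. By Cauchy--Schwarz, for small $\theta$, the true probability satisfies
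\[
\Pr[F]\le e^{(100\theta^2-c_1)m^2/2}\le e^{-c_1m^2/4}.
\]

For small $c$, we have $\eps h=O(c\,d^2)\le\min\{c_1m^2/8,\ d^2/2\}$. Apply \eqref{eq:group} conditionally on $(U,B_0)$, and then average. The test answers ``null'' under the alternative with probability at most $0.1+o(1)$.

\lead{Case 2: $n\le2c\,L\log(1/\beta)/(\alpha\eps)$.} The test for Problem 2 runs $\mathcal A$ and answers ``null'' if $\|\widehat\Sigma-I\|_F\le\theta/4$. Under the null, it does so with probability at least $0.95$.

Under the alternative, each sample is within $\kappa=O(\alpha/L)$ of $\cN(0,I+\theta vv^\top)$. On a true sample from that Gaussian, the answer is ``null'' with probability at most $\beta$. For small $c$ we have $\eps h\le\frac12\log(1/\beta)\le d^2/2$. By \eqref{eq:group}, the test answers ``null'' with probability at most $0.1+\sqrt\beta+o(1)<0.4$.

\medskip
If the theorem failed for infinitely many $d$, one of the two tests would contradict Hypothesis~\ref{hyp}. \qed

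\begin{remark}[The gap is computational]\label{rem:ineff}
Given exponential time, $O((d^2+\log(1/\beta))(1/\alpha^2+1/(\alpha\eps)))$ samples suffice for the class in Theorem~\ref{thm:lower}. This follows from a standard minimum-distance argument; compare \cite{BKSW19,AAK21}. Let $\cC_t$ be the convex hull of those $\Sigma'\in I+\frac12B_F$ for which $\cN(0,\Sigma')$ and the empirical measure agree to within $t/n$ on all sets $\{x:x^\top Px>a\}$. These sets have VC dimension $O(d^2)$, and they witness the total variation distance between centered Gaussians. So with probability $1-\beta$, we have $\Sigma\in\cC_{\alpha n}$ and $\cC_t\subseteq\Sigma+O(\alpha+t/n)B_F$ for all $t$. For $\cK_t=\cC_t+\alpha B_F$ and $t\ge\alpha n$, this gives $V_t\le e^{Cd^2t/(\alpha n)}$. Apply the ideal mechanism of Theorem~\ref{thm:sampler}(a) with $t_1=\lceil4\alpha n\rceil$.
\end{remark}

\begin{remark}[The term $d^2\log(dK)/\eps$]\label{rem:packing}
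If $\|B\|_\op\le\sqrt K/4$, the covariance of $\cN_B$ lies between $K^{-1}I$ and $KI$. By a volume comparison as in \eqref{eq:opvol}, there are $(c\sqrt{dK})^{m^2}$ such matrices $B$ at pairwise Frobenius distance at least $1$. The corresponding Gaussians are at pairwise total variation distance $\Omega(1)$. So for small $\alpha$ and large $dK$, the packing bound \cite{HT10} shows that every $\eps$-DP algorithm needs $\Omega(d^2\log(dK)/\eps)$ samples.
\end{remark}

\appendix

\section{Sum-of-Squares Proofs}\label{app:sos}

Apart from their slack terms, conditions (C1)--(C3) are invariant under changes of coordinates. We only normalize by matrices in $\Omega$, so the slack terms grow by a factor of at most $(k\Lambda)^{O(1)}$. Call a quantity \emph{negligible} if it is at most $\lambda(nk\Lambda)^{O(1)}$. We choose $C_0$ so that every negligible quantity below is at most $n^{-2}$.

For square matrices $X,Y$, both $\|X\|_F^2-\tr(X^2)$ and $\|X\|_F^2\|Y\|_F^2-\|XY\|_F^2$ are sums of squares in the entries. The first equals $\frac12\|X-X^\top\|_F^2$, and the second is a sum of instances of Lagrange's identity. Consequently, with $\Delta=S-I$, the inequality
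\begin{equation}\label{eq:sos}
\tr(PSPS)\le\|P+P\Delta\|_F^2\le2\|P\|_F^2+2\|P\|_F^2\|\Delta\|_F^2
\end{equation}
has a sum-of-squares proof.

\begin{proof}[Proof of Lemma~\ref{lem:two}]
The first inequality is Cauchy--Schwarz. For the second, take coordinates where $M'=I$. Let the second certificate act on a separate matrix of indeterminates $S'$. Put
\[
\cT=\cL\otimes\cL',\qquad \cT_i=\cL_i\otimes\cL_i',\qquad P=S-S',\qquad f=\|P\|_F^2,\qquad F=\cT f^2.
\]
Also put $\Delta=S-I$ and $\Delta'=S'-I$.

A tensor product of positive semidefinite forms is positive semidefinite. We may therefore use (C1)--(C3) for one certificate, with $p$ and $P$ depending quadratically on the other variable, and then apply a functional of the other certificate. All resulting slack terms are negligible, because all moments are bounded and $1/\tau\le n$. We suppress them until the last step.

On squares, (C1) gives $\cT-\cT_i\le(\cL-\cL_i)\otimes\cL'+\cL\otimes(\cL'-\cL_i')$. So by (C2),
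\begin{equation}\label{eq:mass}
\E_i\cT_if^2\ge(1-2\tau)F.
\end{equation}

Let $s=1/(4\tau)$, and define $a_i=\ip{z_i-S,P}-sf$ and $a_i'=\ip{z_i-S',P}+sf$. On squares, $\cT_i\le\cL_i\otimes\cL'$ and $\cT_i\le\cL\otimes\cL_i'$. So (C3), \eqref{eq:sos}, and $\gamma\le1$ give
\[
\E_i\cT_ia_i^2+\E_i\cT_ia_i'^2\le2s^2F+3W,\qquad W=\cT\big[4f+2f\|\Delta\|_F^2+2f\|\Delta'\|_F^2\big].
\]
Now $a_i'-a_i=(1+2s)f$, and $(a_i'-a_i)^2\le2a_i^2+2a_i'^2$. Together with \eqref{eq:mass}, this yields
\[
\big((1+2s)^2(1-2\tau)-4s^2\big)F\le6W.
\]
The coefficient on the left equals $\frac1{2\tau}-1-2\tau\ge\frac1{4\tau}$. Hence $F\le24\tau W$.

It remains to bound $W$. Write $f=\|\Delta\|_F^2+r$, where $r=\|\Delta'\|_F^2-2\ip{\Delta,\Delta'}$. Since $\cL'\Delta'=0$, we have $\cT[\|\Delta\|_F^2\,r]=\cT[\|\Delta\|_F^2\|\Delta'\|_F^2]\ge0$. Expanding $f^2$ gives
\begin{equation}\label{eq:jensen}
\cL\|\Delta\|_F^4\le F.
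\end{equation}
By Cauchy--Schwarz, $\cT f\le\sqrt F$ and $\cT[f\|\Delta\|_F^2]\le F$. The identity $2f+2\|\Delta\|_F^2-\|\Delta'\|_F^2=\|\Delta+P\|_F^2$ then gives $\cT[f\|\Delta'\|_F^2]\le4F$. Thus $W\le4\sqrt F+10F$.

Restoring the slack, which is at most $n^{-2}\le\tau^2$, we obtain
\[
F\le96\tau\sqrt F+240\tau F+\tau^2.
\]
Since $240\tau\le1/2$, this forces $\sqrt F\le200\tau$. By \eqref{eq:jensen} and Cauchy--Schwarz, $\cL\|\Delta\|_F^2\le200\tau$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fine}]
Take coordinates where $M_0=I$, and a certificate with $\cL S=M$. Let $\Delta=S-I$ and $E=M-I$. By Lemmas~\ref{lem:exist} and~\ref{lem:two}, $\cL\|\Delta\|_F^2\le200\tau$.

Fix a constant unit matrix $P$. Put $b=\ip{E,P}$, $s_i=\ip{z_i-I,P}$, and $v_i=\cL_i1$. By (C1) and (C2), $v\in[0,1]^n$ and $\E_i(1-v_i)\le2\tau$. Also,
\[
\cL\tr(PSPS)=1+2\tr(P^2E)+\cL\tr(P\Delta P\Delta)\le1+2\|E\|_F+200\tau.
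\]
For a real number $q$, apply (C3) with $p=q+\ip{\Delta,P}$. Then $p+\ip{z_i-S,P}=q+s_i$, and the slack is at most $\tau(1+q^2)$. We obtain
\begin{equation}\label{eq:up}
\E_iv_i(q+s_i)^2\le(1+\tau)q^2+2qb+2+C(\alpha+\tau+\|E\|_F).
\end{equation}

For a lower bound, let $w$ be the weights in the definition of resilience. We have $\E_i(1-w_iv_i)\le3\tau$, and so
\begin{align*}
\E_iv_i(q+s_i)^2
&\ge\E_iw_i(q+s_i)^2-2\,\E_iw_i(1-v_i)(q^2+s_i^2)\\
&\ge(1-5\tau)q^2+2\,\E_iw_iv_is_i^2-\E_iw_is_i^2 &&\text{since }\E_iw_is_i=0\\
&\ge(1-5\tau)q^2+2-C\alpha-C\tau\psi_P(\tau) &&\text{by (R1) and (R2).}
\end{align*}
Compare this with \eqref{eq:up}, and take $q=-b/(6\tau)$:
\begin{equation}\label{eq:b}
b^2\le C\tau\big(\alpha+\|E\|_F+\tau\ell+\tau\ell^2\|P\|_\op^2\big).
\end{equation}
If $E\ne0$, choosing $P=E/\|E\|_F$ gives $\|E\|_F\le C(\sqrt{\alpha\tau}+\tau\ell)\le C(\alpha+\tau\ell)$. Substituting this back into \eqref{eq:b} proves the lemma.
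\end{proof}

\section{High-Probability Bound for Resilience}\label{app:res}

\begin{proof}[Proof of Lemma~\ref{lem:res}]
Let $\xi_i=u_iu_i^\top-I$. For a unit $P$, put $s_i=\ip{\xi_i,P}$, and let $s$ be a fresh copy of $s_1$. The coordinates of $u$ are independent and subgaussian, and their first four moments are Gaussian. Hence $\E s=0$ and $\E s^2=2$. The Hanson--Wright inequality \cite{RV13} gives
\begin{equation}\label{eq:hw}
\Pr[|s|>x]\le2\exp\big(-c\min\{x^2,\ x/\|P\|_\op\}\big).
\end{equation}
In particular, $\E s^4\le C$ and $\Pr[|s|>x]\le Ce^{-cx}$. Set $\nu=\alpha^{3/2}$. Choose $T=CL$ so that $\Pr[|s|>T]\le\alpha^2$ for every unit $P$.

\lead{Step 1: halfspaces.} Halfspaces in $\Sym$ have VC dimension $D+1$. Apply Fact~\ref{fact:vc} to the $\xi_i$ for every $j\ge1$ with $2^{-j}>\nu/2$, using
\[
p=2^{-j},\qquad \rho=\tfrac12\alpha p^{-2/3}<1,
\]
and failure probability $2^{-j}\beta$. Our assumption on $n$ suffices, because $j2^{-j/3}$ is bounded. So with probability $1-\beta$, every halfspace $H$ satisfies
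\begin{equation}\label{eq:half}
|{\Pr}_n(H)-\Pr(H)|\le\alpha\max\{\Pr(H),\nu\}^{1/3}.
\end{equation}
The rest of the proof is deterministic given \eqref{eq:half}.

For every unit $P$, at most $3\nu n$ indices have $|s_i|>T$. Next we integrate tail probabilities, using
\[
\int_0^T(1+x)\,\alpha\,(e^{-cx}+\nu^{1/3})\,dx=O(\alpha+T^2\nu)=O(\alpha).
\]
Write $[s]_T$ for $s$ clipped to $[-T,T]$, and note that $|\E[s]_T|\le\sqrt2\,\alpha$. For all unit $P$ and all $T'\le T$, we get
\begin{equation}\label{eq:trunc}
\big|\E_i\min\{s_i^2,T'^2\}-\E\min\{s^2,T'^2\}\big|\le C\alpha,\qquad \big|\E_i[s_i]_T\big|\le C\alpha.
\end{equation}

\lead{Step 2: the lower bound.} Let $v\in[0,1]^n$ with $\E_i(1-v_i)\le\tau\le1/2$. Take $T'^2=\min\{T^2,C\psi_P(\tau)\}$. By \eqref{eq:hw}, $\Pr[|s|>T']\le\max\{\alpha,\tau\}^2$. By Cauchy--Schwarz, $\E\min\{s^2,T'^2\}\ge2-C(\alpha+\tau)$. Therefore
\begin{equation}\label{eq:low}
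\E_iv_is_i^2\ge\E_i\min\{s_i^2,T'^2\}-\tau T'^2\ge2-C\alpha-C\tau\psi_P(\tau).
\end{equation}

\lead{Step 3: the weights.} Let $A$ be a positive semidefinite operator on $\Sym$ with trace $1$, and let $G\sim\cN(0,A)$. Define
\[
\sigma_i^2=\ip{\xi_i,A\xi_i}=\E_G\ip{\xi_i,G}^2,\qquad b_i=\Pr_G\big[|\ip{\xi_i,G}|>T\|G\|_F\big].
\]
By Step 1, $\E_ib_i\le3\nu$. By H\"older's inequality and the eighth moment of a Gaussian, the event defining $b_i$ contributes at most $4b_i^{3/4}\sigma_i^2$ to $\sigma_i^2$. So the weights $w_i=\max\{0,1-4b_i^{3/4}\}$ satisfy
\[
\E_iw_i\sigma_i^2\le\E_G\E_i\min\big\{\ip{\xi_i,G}^2,\ T^2\|G\|_F^2\big\}\le(2+C\alpha)\,\E\|G\|_F^2=2+C\alpha,
\]
by \eqref{eq:trunc}. By Jensen's inequality, they also satisfy $\E_i(1-w_i)\le4(3\nu)^{3/4}\le\tau_0$.

The quantity $\E_iw_i\ip{\xi_i,A\xi_i}$ is bilinear in $w$ and $A$, and both range over compact convex sets. By the minimax theorem, a single $w\in[0,1]^n$ with $\E_i(1-w_i)\le\tau_0$ works for every $A$. In particular,
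\begin{equation}\label{eq:upp}
\E_iw_is_i^2\le2+C\alpha\qquad\text{for every unit }P.
\end{equation}

\lead{Step 4: the mean.} Apply \eqref{eq:low} with $v_i=w_i\mathbf 1\{|s_i|\le T\}$ and $\tau=\tau_0+3\nu$. For this $\tau$ we have $\tau\psi_P(\tau)=O(\alpha)$. Subtracting from \eqref{eq:upp} gives $\E_iw_is_i^2\mathbf 1\{|s_i|>T\}\le C\alpha$. By \eqref{eq:trunc} and Cauchy--Schwarz,
\[
|\E_iw_is_i|\le\big|\E_i[s_i]_T\big|+\tau_0T+\sqrt{3\nu\cdot C\alpha}\le C\alpha.
\]
Hence $M_0=\E_iw_iu_iu_i^\top/\E_iw_i$ satisfies $\|M_0-I\|_F\le C\alpha$.

\lead{Step 5: recentering.} For a unit $P$, let $P'=M_0^{-1/2}PM_0^{-1/2}$. Then $\|P'\|_F=1\pm C\alpha$ and $\|P'\|_\op\le2\|P\|_\op$. The numbers in the definition of resilience are $\ip{\xi_i,P'}-a$, where $a=\ip{M_0-I,P'}=O(\alpha)$ is the $w$-weighted mean of the $\ip{\xi_i,P'}$. So (R1) follows from \eqref{eq:upp}. Condition (R2) follows from \eqref{eq:low} and the inequality $(x-a)^2\ge(1-\alpha)x^2-a^2/\alpha$.
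\end{proof}

\end{document}
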